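\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hmargin=2.5cm,vmargin=2.5cm]{geometry}
\usepackage[round]{natbib}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[lemma]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\pP}{\mathcal{P}}
\newcommand{\ind}[1]{\mathbf{1}_{\{#1\}}}

\title{A short proof of the chromosome painting theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Abstract}
In a large neutral population with recombination, the chromosome that reaches fixation is a mosaic of the founders' chromosomes. Lambert, Mir\'o Pina and Schertzer proved that the material with the same founder as the left end has an asymptotically exponential length, and that on a logarithmic scale it is described by an explicit Poisson point process. We give a short, self-contained proof of this theorem. A maximum principle for the balance equations shows that the stationary probability of a partition of finitely many loci is at most a constant times the product of $1/(1+u)$ over the distances $u$ between consecutive loci of each block. The theorem then follows by dominated convergence. The same bound gives their approximation of the stationary distribution of the ancestral recombination graph, with an error of optimal order.

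\section{Introduction}

\subsection{Motivation: the mosaic fixed by recombination}
Give each founder of a Moran population a chromosome of her own color. Recombination mixes the colors, and genetic drift eventually fixes one mosaic. How much of this mosaic has the color of the leftmost locus, and where does that material lie? The first question goes back to \citet{WH}, and both were answered by \citet*{LMS}, to which we refer as LMS. Our purpose is to give a simpler proof of their answer.

For a large population, the ancestry of a finite set of loci $z=\{z_0<\dots<z_n\}$ is described by a Markov chain on the set $\pP_z$ of partitions of $z$. A \emph{gap} of $\pi\in\pP_z$ is a pair $e=(x,y)$, where $x<y$ are consecutive elements of one block of $\pi$. Its length is $|e|:=y-x$. Cutting that block between $x$ and $y$ gives a partition $\pi^e$, whose gaps are those of $\pi$ other than $e$. Given a recombination rate $\rho>0$, the chain has two kinds of transitions.
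\begin{itemize}
\item \textbf{Coagulation:} each pair of blocks merges at rate $1$.
\item \textbf{Fragmentation:} for each gap $e$ of $\pi$, the chain jumps from $\pi$ to $\pi^e$ at rate $\rho|e|$.
\end{itemize}
This is the partitioning process of \citet{esser}, also called the ancestral recombination graph (ARG) of $z$ \citep{hudson}. It is finite and irreducible, so it has a unique stationary distribution $\mu^{\rho,z}$.

\subsection{The $\R^+$-partitioning process}
A continuous chromosome is modelled by a partition of $\R^+$ whose blocks are unions of left-closed, right-open intervals, only finitely many of which meet any compact set. The $\R^+$-partitioning process of LMS is the process on such partitions whose restriction to each finite set $z$ is the ARG of $z$. Let $\Pi_{eq}$ be distributed according to its invariant law for $\rho=1$, and write $x\sim y$ when $x$ and $y$ are in the same block of $\Pi_{eq}$. A restriction of a stationary process is stationary, so
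\begin{equation}\label{eq:marginals}
\text{the restriction of $\Pi_{eq}$ to any finite set $z\subset\R^+$ has law $\mu^{1,z}$.}
\end{equation}
We do not repeat the construction of $\Pi_{eq}$, which serves only to define the object under study. Our proof applies to any random partition that satisfies \eqref{eq:marginals} and for which the process $(\ind{s\sim0})_{s\ge0}$ is jointly measurable. For $\Pi_{eq}$, measurability follows from right-continuity.

\subsection{Approximation of the stationary distribution of the ARG}
The \emph{order} $r(\pi)$ of $\pi\in\pP_z$ is its number of gaps, which is $n+1$ minus its number of blocks. Its \emph{cover length} $C(\pi)$ is the sum of the lengths of its gaps. Let $\pi_0$ be the partition into singletons, let $c(z)$ be the partition with one block, and put $\alpha:=\min_j(z_j-z_{j-1})$. Write $\sigma\prec\pi$ if $\pi$ is obtained by merging two blocks of $\sigma$. Following LMS, for $\pi$ of order $k\ge1$ we consider the sum over coalescence scenarios
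\[
F(\pi):=\sum_{\pi_0\prec s_1\prec\dots\prec s_k=\pi}\ \prod_{i=1}^k\frac1{C(s_i)} .
\]

\begin{theorem}\label{thm:stationary}
For each $n\ge1$ there is a constant $A_n$ such that, for every set $z$ of $n+1$ loci, every $\rho>0$ and every $\pi\in\pP_z$ of order $k\ge1$,
\[
\left|\mu^{\rho,z}(\pi)-\frac{F(\pi)}{\rho^k}\right|\ \le\ \frac{A_n}{\alpha\rho}\,\frac{F(\pi)}{\rho^k}.
\]
\end{theorem}

This is Theorem 1.3 of LMS, where the relative error is stated as a function of $\alpha\rho$ that vanishes at infinity. The order $1/(\alpha\rho)$ cannot be improved in general: for two loci the relative error equals $1/(1+\alpha\rho)$.

\begin{rem}
LMS prove this approximation by renewal theory, comparing every path from $\pi_0$ to $\pi$ with a path made of coagulations only. We work instead with the balance equations, which \citet{GJL} used to compute $\mu^{\rho,z}$ for a small number of loci. For the related problem of sampling distributions, expansions in $1/\rho$ were derived from linear recursions by \citet{JS} and \citet{BS}, and from a coupling by \citet{alberti}. Those works keep the loci fixed, whereas here the estimates must be uniform in their positions.
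\end{rem}

\subsection{Characterization of the leftmost block}
For $R>1$, the rescaled length of the block of $0$ and its distribution on the logarithmic scale are
\[
\mathcal L_R(0):=\frac1{\log R}\int_0^R\ind{s\sim0}\,ds,
\qquad
\vartheta^R[a,b]:=\frac1{\log R}\int_{R^a}^{R^b}\ind{s\sim0}\,ds
\quad(0\le a\le b\le1).
\]
Thus $\vartheta^R$ is a random finite measure on $[0,1]$. We write $\Longrightarrow$ for convergence in distribution. The main result is Theorem 1.5 of LMS.

\begin{theorem}\label{thm:main}
Let $\pP^\infty$ be a Poisson point process on $(0,1]\times\R^+$ with intensity $x^{-2}e^{-y/x}\,dx\,dy$, and let $\vartheta^\infty:=\sum_{(x_i,y_i)\in\pP^\infty}y_i\,\delta_{x_i}$. As $R\to\infty$:
\begin{enumerate}
\item $\vartheta^R\Longrightarrow\vartheta^\infty$ for the weak topology on finite measures on $[0,1]$.
\item $\mathcal L_R(0)$ converges in distribution to the exponential law of mean $1$. More generally, for every $x>0$, the variable $\frac1{\log R}\int_0^{R^x}\ind{s\sim0}\,ds$ converges in distribution to the exponential law of mean $x$.
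\end{enumerate}
\end{theorem}

LMS denote the last variable by $\mathcal L_{R^x}(0)$. As their Remark 1.6 indicates, the normalization intended there is $\log R$, and the parameter of the exponential law is its mean.

\begin{rem}
Two ingredients of our proof come from LMS: the use of moments, which reduces the problem to integrals of $\mu^{1,z}(c(z))$, and the observation that the dominant scenario closes the gaps in increasing order of length. LMS replace $\mu^{1,z}$ by $F$ and integrate scenario by scenario, with separate arguments for contiguous scenarios, for non-contiguous scenarios and for nearby loci. We use neither $F$ nor Theorem~\ref{thm:stationary}. A single bound, valid for all positions of the loci (Proposition~\ref{prop:bound}), reduces the integration to a pointwise limit.

The resulting moment calculation is of the kind used for occupation times by \citet{DK}; see \citet{kasahara} for the logarithmic scale. The measure $\vartheta^\infty$ also appears in the work of \citet{FS} on a branching approximation of the model, which does not treat the fixed chromosome. We know of no earlier proof of Theorem~\ref{thm:main} other than that of LMS.
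\end{rem}

\subsection{Outline}
Section~\ref{sec:bound} proves the bound on the stationary measure. Theorems~\ref{thm:stationary} and~\ref{thm:main} are deduced from it in Sections~\ref{sec:stationary} and~\ref{sec:main}. These two sections are independent, so the proof of the main theorem consists of Sections~\ref{sec:bound} and~\ref{sec:main} alone.

\section{Stationary measure of the ARG: a product bound}\label{sec:bound}

Fix a set $z$ of $n+1$ loci and take $\rho=1$. Let $B$ be the number of partitions of $z$, which depends only on $n$. Two loci at distance $u$ share a block with probability $1/(1+u)$. This suggests setting
\[
W(\pi):=\prod_{e\text{ gap of }\pi}(1+|e|),
\qquad
h(\pi)=h_z(\pi):=W(\pi)\,\mu^{1,z}(\pi).
\]
The chain leaves $\pi$ at rate $C(\pi)+\gamma(\pi)$, where $\gamma(\pi):=\#\{\tau:\pi\prec\tau\}\le B$. It enters $\pi$ at rate $1$ from each $\sigma\prec\pi$, and at rate $|e|$ from each $\tau$ that has a gap $e$ with $\tau^e=\pi$. In the second case $e$ is determined by $\tau$, and $W(\tau)=(1+|e|)W(\pi)$. After multiplication by $W(\pi)$, the balance equation at $\pi$ therefore reads
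\begin{equation}\label{eq:balance}
\bigl(C(\pi)+\gamma(\pi)\bigr)\,h(\pi)
=\sum_{\sigma\prec\pi}\frac{W(\pi)}{W(\sigma)}\,h(\sigma)
+\sum_{\tau:\ \tau^e=\pi}\frac{|e|}{1+|e|}\,h(\tau).
\end{equation}
Each sum has at most $B$ terms.

We first bound the coefficients of the first sum. Suppose that $\pi$ is obtained by merging the blocks $a$ and $b$ of $\sigma$. A \emph{link} of $\sigma\prec\pi$ is a gap of $\pi$ with one endpoint in $a$ and the other in $b$. There is at least one link, and if $e$ is the only one, then $\sigma=\pi^e$.

\begin{lemma}\label{lem:link}
For every link $e$ of $\sigma\prec\pi$, we have $W(\pi)/W(\sigma)\le1+|e|\le1+C(\pi)$.
\end{lemma}

\begin{proof}
Write $e=(x,y)$, so that each of $a$ and $b$ contains one of $x$ and $y$. Let $(s,s')$ be a gap of $a\cup b$ to the left of $e$. Then $s<x$, so $s$ has a successor $s''$ in its own block of $\sigma$, and $s'\le s''\le y$. Send $(s,s')$ to the gap $(s,s'')$ of $\sigma$. Symmetrically, send a gap $(s',s)$ of $a\cup b$ to the right of $e$ to the gap of $\sigma$ that ends at $s$.

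Images of the first kind have distinct left endpoints and end at or before $y$. Images of the second kind have distinct right endpoints, all beyond $y$. We have thus mapped the gaps of $a\cup b$ other than $e$ injectively to gaps of $a$ or $b$, without decreasing any length. The other blocks of $\pi$ and $\sigma$ coincide, so $W(\pi)/(1+|e|)\le W(\sigma)$.
\end{proof}

The next proof is a maximum principle. The balance equation prevents a weighted maximum of $h$ from occurring where $C(\pi)$ is large, and elsewhere the trivial bound $\mu^{1,z}\le1$ is enough.

\begin{prop}\label{prop:bound}
There is a constant $K=K_n\ge1$, depending only on $n$, such that $h\le K$ on $\pP_z$.
\end{prop}

\begin{proof}
Let $\pi$ maximize $(2B)^{-r(\pi)}h(\pi)$; in particular $h(\pi)>0$. In \eqref{eq:balance}, each $\sigma$ has order $r(\pi)-1$ and each $\tau$ has order $r(\pi)+1$. Hence $h(\sigma)\le h(\pi)/(2B)$ and $h(\tau)\le2B\,h(\pi)$. Dividing \eqref{eq:balance} by $h(\pi)$ and using Lemma~\ref{lem:link}, we get
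\[
C(\pi)\le\frac{1+C(\pi)}2+2B^2,
\qquad\text{that is,}\qquad 1+C(\pi)\le2+4B^2 .
\]
So $h(\pi)\le W(\pi)\le(2+4B^2)^n$. By the choice of $\pi$, we have $h\le(2B)^n(2+4B^2)^n$ everywhere.
\end{proof}

We will use this bound in two ways. First, $\gamma(\pi)h(\pi)$ and the last sum in \eqref{eq:balance} both lie in $[0,BK]$. Since $C(\pi)\ge\alpha$ for $\pi\ne\pi_0$, this gives
\begin{equation}\label{eq:recursion}
\left|h(\pi)-\frac1{C(\pi)}\sum_{\sigma\prec\pi}\frac{W(\pi)}{W(\sigma)}\,h(\sigma)\right|\le\frac{BK}\alpha
\qquad(\pi\ne\pi_0).
\end{equation}
Second, $W(\pi_0)=1$ and $\mu^{1,z}$ has mass $1$, so
\begin{equation}\label{eq:base}
0\le1-h(\pi_0)=\sum_{\pi\ne\pi_0}\frac{h(\pi)}{W(\pi)}\le\frac{BK}\alpha .
\end{equation}

\section{Proof of Theorem \ref{thm:stationary}}\label{sec:stationary}

The ARG of $z$ at rate $\rho$ is the ARG of $\rho z$ at rate $1$. Replacing $z$ by $\rho z$ turns $\alpha$ into $\alpha\rho$ and $F(\pi)$ into $\rho^{-k}F(\pi)$, so we may assume that $\rho=1$.

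Put $F(\pi_0):=1$ and $H:=WF$. We must show that $|h-H|\le A_nH/\alpha$. Removing the last step of a scenario gives $C(\pi)F(\pi)=\sum_{\sigma\prec\pi}F(\sigma)$. Thus $H$ satisfies \eqref{eq:recursion} and \eqref{eq:base} with no error:
\begin{equation}\label{eq:H}
H(\pi)=\frac1{C(\pi)}\sum_{\sigma\prec\pi}\frac{W(\pi)}{W(\sigma)}\,H(\sigma)\quad(\pi\ne\pi_0),
\qquad H(\pi_0)=1 .
\end{equation}
Keeping only the terms $\sigma=\pi^e$ yields $H(\pi)\ge C(\pi)^{-1}\sum_e(1+|e|)H(\pi^e)$, so $H\ge1$ by induction on the order.

If $\alpha\le1$, then $|h-H|\le\max(h,H)\le KH/\alpha$. If $\alpha>1$, then Lemma~\ref{lem:link} gives $W(\pi)/W(\sigma)\le2C(\pi)$. Let $d_k$ be the maximum of $|h-H|$ over the partitions of order $k$. Comparing \eqref{eq:H} with \eqref{eq:recursion} and \eqref{eq:base}, we find
\[
d_0\le\frac{BK}\alpha,\qquad d_k\le2B\,d_{k-1}+\frac{BK}\alpha .
\]
Hence $d_k\le\frac{BK}\alpha\sum_{j=0}^k(2B)^j\le(2B)^{k+1}K/\alpha$. Since $H\ge1$, the theorem holds in both cases with $A_n:=(2B)^{n+1}K$. \qed

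\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

We use three textbook facts. Write $\langle\nu,f\rangle:=\int f\,d\nu$.
\begin{itemize}
\item[(a)] If $\pP$ is a Poisson point process with intensity $\lambda$, and $g\ge0$ is measurable with $\int(e^g-1)\,d\lambda<\infty$, then $\E\exp\sum_{p\in\pP}g(p)=\exp\int(e^g-1)\,d\lambda$ \citep[Section 3.2]{kingman}.
\item[(b)] If $X\ge0$ satisfies $\E e^{\theta X}<\infty$ for some $\theta>0$, and $\E X_R^n\to\E X^n$ for all $n\ge1$, then $X_R\Longrightarrow X$ \citep[Theorems 30.1 and 30.2]{billingsley}.
\item[(c)] Random finite measures on $[0,1]$ satisfy $\nu_R\Longrightarrow\nu$ for the weak topology if $\langle\nu_R,f\rangle\Longrightarrow\langle\nu,f\rangle$ for every continuous $f\ge0$ \citep[Theorem 16.16]{kallenberg}.
\end{itemize}

The idea is to measure the distances between successive loci on the logarithmic scale. For $R>1$ and $t\in(0,\infty)^n$, define $z=z(R,t)$ by
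\begin{equation}\label{eq:change}
z_0=0,\qquad 1+z_j-z_{j-1}=R^{t_j}\quad(1\le j\le n).
\end{equation}
In these variables, the moments of $\vartheta^R$ are integrals against the density $h_z(c(z))$. We already know that this density is bounded, and we begin by finding its limit.

\medskip\noindent
\textbf{Step 1. The pointwise limit.}

\begin{lemma}\label{lem:limit}
If $t_1,\dots,t_n>0$ are distinct and $z=z(R,t)$, then $h_z(c(z))\to1$ as $R\to\infty$.
\end{lemma}

\begin{proof}
Identify the loci with their indices, so that partitions do not depend on $R$. We prove by induction on the order that $h(\pi)\to1$ whenever all gaps of $\pi$ have the form $(z_{j-1},z_j)$. This includes $\pi=c(z)$. Since $\alpha\to\infty$, the case $\pi=\pi_0$ follows from \eqref{eq:base}.

If $\pi\ne\pi_0$, let $e$ be its gap with the largest exponent $t_j$. The exponents are distinct, so $(1+|e|)/C(\pi)\to1$, while $(1+|e'|)/C(\pi)\to0$ for every other gap $e'$ of $\pi$. The coefficient of $h(\pi^e)$ in \eqref{eq:recursion} is $(1+|e|)/C(\pi)$, which tends to $1$. Any other $\sigma\prec\pi$ has a link $e'\ne e$, so its coefficient tends to $0$ by Lemma~\ref{lem:link}. As $h\le K$, we obtain $h(\pi)=h(\pi^e)+o(1)$, and the induction hypothesis applies to $\pi^e$.
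\end{proof}

\noindent
\textbf{Step 2. Convergence of the moments.}
Let $f\ge0$ be continuous on $[0,1]$, and extend it by $0$ to $\R$. With $\log_Rs:=\log s/\log R$, we have
\[
\langle\vartheta^R,f\rangle=\frac1{\log R}\int_0^\infty f(\log_Rs)\,\ind{s\sim0}\,ds .
\]
The map \eqref{eq:change} is a bijection from $(0,\infty)^n$ onto $\{0<z_1<\dots<z_n\}$, with Jacobian $\prod_j(R^{t_j}\log R)=(\log R)^n\,W(c(z))$. By Tonelli's theorem, symmetry and \eqref{eq:marginals},
\begin{align*}
\E\bigl[\langle\vartheta^R,f\rangle^n\bigr]
&=\frac{n!}{(\log R)^n}\int_{0<z_1<\dots<z_n}\mu^{1,z}(c(z))\prod_{j=1}^nf(\log_Rz_j)\,dz_1\cdots dz_n\\
&=n!\int_{(0,\infty)^n}h_z(c(z))\prod_{j=1}^nf(\log_Rz_j)\,dt .
\end{align*}
The last integrand is at most $K_n\|f\|_\infty^n$ by Proposition~\ref{prop:bound}. It vanishes unless $z_n\le R$, so for $R\ge2$ it vanishes outside $(0,2]^n$.

Put $m_j:=\max(t_1,\dots,t_j)$. Since $R^{m_j}-1\le z_j\le nR^{m_j}$, we have $\log_Rz_j\to m_j$. For almost every $t$ the coordinates are distinct and different from $1$. Then Lemma~\ref{lem:limit} applies and $f$ is continuous at each $m_j$. Dominated convergence gives
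\begin{equation}\label{eq:moments}
\lim_{R\to\infty}\E\bigl[\langle\vartheta^R,f\rangle^n\bigr]=n!\,I_n,
\qquad\text{where}\quad I_n:=\int_{(0,1)^n}\prod_{j=1}^nf(m_j)\,dt .
\end{equation}

\medskip\noindent
\textbf{Step 3. Identification of the limit.}
Split the integral $I_n$ according to the positions of the records of $t$, that is, the indices $j$ with $t_j=m_j$. Suppose that the record values are $x_1<\dots<x_k$, and that the $i$th record is followed by a run of $\ell_i\ge0$ coordinates that are not records. Each of these coordinates ranges freely over $(0,x_i)$, and $m_j=x_i$ for exactly $\ell_i+1$ indices $j$. Therefore
\[
I_n=\sum_{k=1}^n\ \sum_{\ell_1+\dots+\ell_k=n-k}\ \int_{0<x_1<\dots<x_k<1}\ \prod_{i=1}^kx_i^{\ell_i}f(x_i)^{\ell_i+1}\,dx_1\cdots dx_k .
\]
Let $\theta\ge0$ satisfy $\theta\|f\|_\infty<1$. Summing the geometric series in each $\ell_i$, and then using the symmetry in $x_1,\dots,x_k$, we get
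\[
1+\sum_{n\ge1}\theta^nI_n
=\sum_{k\ge0}\frac1{k!}\left(\int_0^1\frac{\theta f(x)}{1-\theta xf(x)}\,dx\right)^k
=\exp\int_0^1\frac{\theta f(x)}{1-\theta xf(x)}\,dx<\infty .
\]
On the other hand, (a) gives
\[
\E\,e^{\theta\langle\vartheta^\infty,f\rangle}
=\exp\int_0^1\!\!\int_0^\infty\bigl(e^{\theta f(x)y}-1\bigr)\frac{e^{-y/x}}{x^2}\,dy\,dx
=\exp\int_0^1\frac{\theta f(x)}{1-\theta xf(x)}\,dx .
\]
So $\langle\vartheta^\infty,f\rangle$ has a finite exponential moment, and its $n$th moment is $n!\,I_n$.

\medskip\noindent
\textbf{Step 4. Conclusion.}
By \eqref{eq:moments}, Step 3 and (b), we have $\langle\vartheta^R,f\rangle\Longrightarrow\langle\vartheta^\infty,f\rangle$ for every continuous $f\ge0$. The first assertion follows from (c).

For $f=1$ on $[0,1]$ we have $I_n=1$, so the moments of $\vartheta^R[0,1]$ tend to $n!$. By (b), its law converges to the exponential law of mean $1$. The same holds for $\mathcal L_R(0)$, because $0\le\mathcal L_R(0)-\vartheta^R[0,1]\le1/\log R$. Finally, for $x>0$,
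\[
\frac1{\log R}\int_0^{R^x}\ind{s\sim0}\,ds=x\,\mathcal L_{R^x}(0),
\]
which converges in distribution to the exponential law of mean $x$. \qed

\begin{thebibliography}{14}

\bibitem[Alberti(2023)]{alberti}
F.~Alberti.
\newblock Asymptotic sampling distributions made easy: loose linkage in the ancestral recombination graph.
\newblock arXiv:2301.07394, 2023.

\bibitem[Bhaskar and Song(2012)]{BS}
A.~Bhaskar and Y.~S. Song.
\newblock Closed-form asymptotic sampling distributions under the coalescent with recombination for an arbitrary number of loci.
\newblock \emph{Adv. Appl. Probab.}, 44:391--407, 2012.

\bibitem[Billingsley(1995)]{billingsley}
P.~Billingsley.
\newblock \emph{Probability and Measure}.
\newblock Wiley, third edition, 1995.

\bibitem[Darling and Kac(1957)]{DK}
D.~A. Darling and M.~Kac.
\newblock On occupation times for Markoff processes.
\newblock \emph{Trans. Amer. Math. Soc.}, 84:444--458, 1957.

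\bibitem[Esser et~al.(2016)Esser, Probst, and Baake]{esser}
M.~Esser, S.~Probst, and E.~Baake.
\newblock Partitioning, duality, and linkage disequilibria in the Moran model with recombination.
\newblock \emph{J. Math. Biol.}, 73:161--197, 2016.

\bibitem[Foutel-Rodier and Schertzer(2022)]{FS}
F.~Foutel-Rodier and E.~Schertzer.
\newblock Convergence of genealogies through spinal decomposition with an application to population genetics.
\newblock arXiv:2201.12412, 2022.

\bibitem[Griffiths et~al.(2016)Griffiths, Jenkins, and Lessard]{GJL}
R.~C. Griffiths, P.~A. Jenkins, and S.~Lessard.
\newblock A coalescent dual process for a Wright--Fisher diffusion with recombination and its application to haplotype partitioning.
\newblock \emph{Theor. Popul. Biol.}, 112:126--138, 2016.

\bibitem[Hudson(1983)]{hudson}
R.~R. Hudson.
\newblock Properties of a neutral allele model with intragenic recombination.
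\newblock \emph{Theor. Popul. Biol.}, 23:183--201, 1983.

\bibitem[Jenkins and Song(2010)]{JS}
P.~A. Jenkins and Y.~S. Song.
\newblock An asymptotic sampling formula for the coalescent with recombination.
\newblock \emph{Ann. Appl. Probab.}, 20:1005--1028, 2010.

\bibitem[Kallenberg(2002)]{kallenberg}
O.~Kallenberg.
\newblock \emph{Foundations of Modern Probability}.
\newblock Springer, second edition, 2002.

\bibitem[Kasahara(1982)]{kasahara}
Y.~Kasahara.
\newblock A limit theorem for slowly increasing occupation times.
\newblock \emph{Ann. Probab.}, 10:728--736, 1982.

\bibitem[Kingman(1993)]{kingman}
J.~F.~C. Kingman.
\newblock \emph{Poisson Processes}.
\newblock Oxford University Press, 1993.

\bibitem[Lambert et~al.(2021)Lambert, Mir\'o~Pina, and Schertzer]{LMS}
A.~Lambert, V.~Mir\'o~Pina, and E.~Schertzer.
\newblock Chromosome painting: how recombination mixes ancestral colors.
\newblock \emph{Ann. Appl. Probab.}, 31:826--864, 2021. arXiv:1807.09116.

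\bibitem[Wiuf and Hein(1997)]{WH}
C.~Wiuf and J.~Hein.
\newblock On the number of ancestors to a DNA sequence.
\newblock \emph{Genetics}, 147:1459--1468, 1997.

\end{thebibliography}

\end{document}
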